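\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EXP}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\low}{\mathrm{low}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\good}{\mathrm{good}}

\title[A short proof of long-time mixing]{A short proof of long-time mixing
for periodically repeated random surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a composition of $n$ independent random area-preserving $C^2$
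diffeomorphisms of a closed surface, drawn from a finite family that is
uniformly expanding on average. Dolgopyat, Fayad and Okunev showed that,
outside an event of probability $e^{-\alpha n}$, all the iterates $F^m$ with
$1\le m\le e^{\alpha n}$ decorrelate H\"older observables up to an error
$e^{-\alpha n}$. We give a short deduction of this theorem from the known
case $m=1$. The transported observable is written approximately as the
derivative of a very small vector field along a contracted direction, and a
computation with $2\times2$ matrices shows that such a representation
persists. No Pesin sets, standard pairs, Lyapunov charts or graph transforms
enter the deduction.
\end{abstract}

\maketitle

\section{Introduction}
When a random word is applied over and over, its randomness is used up after
the first period. This note gives an elementary reason why the mixing achieved
during that period is not undone for an exponentially long time.

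\subsection{Setting and results}
Throughout, $M$ is a closed connected Riemannian surface and $\vol$ is a smooth
area on $M$ of total mass one. We are given $C^2$ diffeomorphisms
$f_1,\dots,f_s$ that preserve $\vol$, and a probability vector
$(p_1,\dots,p_s)$ with positive entries. For a sequence of symbols $\omega$ put
$f^t_\omega=f_{\omega_t}\circ\dots\circ f_{\omega_1}$. The system is
\emph{uniformly expanding on average} if, for some $n_0\in\mathbb N$ and
$\lambda_0>0$,
\begin{equation}\label{e:expansion}
\EXP\ln|D_xf^{n_0}_\omega u|\ge n_0\lambda_0
\qquad\text{for all } x\in M \text{ and all unit } u\in T_xM,
\end{equation}
the symbols being independent with law $(p_i)$. We write $\PR$ for the law of
$n$ such symbols, and
\[
\Cor(G;\phi,\psi)=\int(\phi\circ G)\,\psi\,d\vol
-\int\phi\,d\vol\int\psi\,d\vol .
\]
Our purpose is to give a new proof of the following result of Dolgopyat, Fayad
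and Okunev.

\begin{thm}[{\cite[Theorem 1]{DFO}}]\label{t:mix}
Assume \eqref{e:expansion} and let $\beta\in(0,1)$. One can find $\alpha>0$ and
$N$ with the following property. For $n>N$ there is
$\Omega_n\subset\{1,\dots,s\}^n$ with $\PR(\Omega_n)\ge1-e^{-\alpha n}$ such
that, whenever $\omega\in\Omega_n$, the map $F=f^n_\omega$ satisfies
\[
|\Cor(F^m;\phi,\psi)|\le e^{-\alpha n}\|\phi\|_{C^\beta}\|\psi\|_{C^\beta}
\]
for all integers $1\le m\le e^{\alpha n}$ and all $\phi,\psi\in C^\beta(M)$.
\end{thm}

\begin{rem}
The proof covers all times between $n$ and $ne^{\alpha n}$ at once, whether or
not they are multiples of the period; compare \cite[Remark 1.1]{DFO}.
\end{rem}

For $m=1$ nothing is repeated, and the assertion is the earlier theorem of
DeWitt and Dolgopyat on independent iterations, on which \cite{DFO} relies as
well. This is the only result we quote, and we apply it only inside the first
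period.

\begin{thm}[{\cite[Theorem 1.1 and Remark 1.3]{dWD}}]\label{t:iid}
Assume \eqref{e:expansion}, let $\beta\in(0,1)$, and let
$\omega_1,\omega_2,\dots$ be independent with law $(p_i)$.\footnote{Theorem 1.1
of \cite{dWD} is written for equal probabilities, and Remark 1.3 there records
the extension to other laws. We use this extension just as \cite{DFO} does.}
There are $\eta_0,D>0$ and a random variable $C_\omega$, with
$\operatorname{Prob}(C_\omega\ge K)\le D/K$ for all $K>0$, such that almost
surely
\[
|\Cor(f^t_\omega;\phi,\psi)|\le
C_\omega e^{-\eta_0t}\|\phi\|_{C^\beta}\|\psi\|_{C^\beta}
\qquad\text{for all } t\ge1 \text{ and } \phi,\psi\in C^\beta(M).
\]
\end{thm}

Take $K=e^{\eta_0t/2}$ and $\eta=\eta_0/3$. Then for every large $t$ the event
\begin{equation}\label{e:iid}
|\Cor(f^t_\omega;\phi,\psi)|\le e^{-\eta t}\|\phi\|_{C^1}\|\psi\|_{C^1}
\qquad\text{for all }\phi,\psi\in C^1(M),
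\end{equation}
which is determined by $\omega_1,\dots,\omega_t$, has probability at least
$1-e^{-\eta t}$.

\subsection{Relation to previous works}
The proof in \cite{DFO} is geometric. It builds a Pesin set for $F^m$ by
concatenating tempered splittings, and uses graph transforms in Lyapunov charts
to compare images of standard pairs with reference pairs that depend on only a
part of the word. The rest of the word then equidistributes the reference
pairs. This requires four intermediate results of \cite{dWD}, concerning
temperedness, stable directions, smoothing of standard pairs and their
equidistribution. The same construction yields a central limit theorem in
\cite{DFO}, which we do not revisit.

We keep two ideas from \cite{DFO}. First, any $n$ consecutive symbols of the
periodic word are independent, so conditions on adjacent blocks can be imposed
at a cost linear in time. Second, a hyperbolic block aligns almost all incoming
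directions. However, we follow functions instead of curves, and we use mixing
at the beginning of the orbit instead of the end. Our blocks have length
$\delta n$, with $\delta$ so small that the mixed observable oscillates much
faster than the derivative of any block varies. For this reason the chain rule
is the only control of nonlinearity that we need.

The tools have well-known antecedents. Our condition on adjacent blocks is of
the kind that appears in the avalanche principle of Goldstein and
Schlag~\cite{GS}. The functional \eqref{e:N} is a $K$-functional, as in real
interpolation, and it measures negative regularity in the stable direction, as
do the anisotropic norms of \cite{BKL,GL}. For independent iterations, escape
to high frequencies is studied microlocally in \cite{BFP,dWD2}. The frequency
decomposition in Section~\ref{s:start} is the one used for velocity averaging
by Golse, Lions, Perthame and Sentis~\cite{GLPS}. Finally,
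Proposition~\ref{p:blocks} is a version of standard facts on random matrix
products (see \cite{BL} and \cite[\S4]{dWD}), for which we include a direct
proof.

\subsection{Plan of the paper}
Section~\ref{s:propositions} introduces the functional and formulates three
propositions. Section~\ref{s:mixing} derives Theorem~\ref{t:mix} from them.
They are proved in Sections~\ref{s:blocks}--\ref{s:start}.

\section{Main propositions}\label{s:propositions}
After a conformal change of metric we may assume that $\vol$ is the Riemannian
area. Indeed, such a change alters lengths and H\"older norms by bounded
factors, so an iterate of \eqref{e:expansion} still holds, and constant factors
in Theorem~\ref{t:mix} are absorbed by decreasing $\alpha$. We write $|\cdot|$
for pointwise norms (the operator norm for linear maps), $\|\cdot\|$ for the
norm in $L^2(\vol)$, and $\nabla$ for the Levi-Civita derivative. The letter
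$C$ stands for constants that depend only on the system and on $\beta$. Fix a
smooth $\kappa\colon\mathbb R\to[0,1]$ with $\kappa=0$ on $(-\infty,3/2]$ and
$\kappa=1$ on $[2,\infty)$.

Let $k$ be a large integer. A \emph{block} is a composition $g$ of $k$ of the
maps $f_i$. It is a \emph{random block} if its $k$ symbols are independent with
law $(p_i)$. We use a small and a large parameter,
\[
\theta=e^{-\lambda k},\qquad L=e^{\Lambda k},\qquad L^{-1}\le\theta\le 1/2,
\]
where the constants $\Lambda\ge\lambda>0$ will be fixed in
Propositions~\ref{p:blocks} and~\ref{p:step}, first $\lambda$ and then
$\Lambda$.

The singular values of $D_xg$ are $\sigma_g(x)=|D_xg|$ and $\sigma_g(x)^{-1}$.
If $\sigma_g(x)>1$, let $e^s_g(x)$ be the most contracted unit vector, defined
up to sign. By the chain rule, $Dg$, $(Dg)^{-1}$ and $\nabla Dg$ are bounded by
$e^{Ck}$. Where $\sigma_g\ge3/2$, the two eigenvalues of $(Dg)^*Dg$ differ by
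more than one. Therefore $\sigma_g$ and any continuous local choice of $e^s_g$
are $C^1$ there, and
\begin{equation}\label{e:crude}
|\nabla\sigma_g|+|\nabla e^s_g|\le e^{Ck}\qquad\text{on }\{\sigma_g\ge3/2\}.
\end{equation}

\begin{defn}
A block $g$ is \emph{good} for a unit vector $w\in T_xM$ if
\[
\sigma_g(x)\ge2\theta^{-2}\qquad\text{and}\qquad
|\langle e^s_g(x),w\rangle|\ge2\theta .
\]
For two blocks $g,g'$, the \emph{bad set} $\cB(g,g')$ consists of the points
$x$ such that either $\sigma_g(x)<2\theta^{-2}$, or $g'$ is not good for the
unit vector $\sigma_g(x)\,D_xg\,e^s_g(x)\in T_{g(x)}M$.
\end{defn}

\begin{prop}\label{p:blocks}
There are $a\in(0,1)$ and $\lambda>0$ such that, for every unit tangent vector
$w$, a random block is good for $w$ with probability at least $1-C\theta^a$.
\end{prop}

If $g$ and $g'$ are independent random blocks, we apply this first to $g$ and
then, with $g$ fixed, to $g'$. Integration over $x$ gives
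\begin{equation}\label{e:bad}
\EXP\vol\cB(g,g')\le C\theta^a .
\end{equation}

Next we define the quantity that will be propagated. Let
\[
S_gw=\kappa(\sigma_g)\langle w,e^s_g\rangle e^s_g,
\]
with $S_g=0$ where $\sigma_g\le3/2$. This is a globally defined $C^1$ field of
endomorphisms of $TM$. By \eqref{e:crude} we can, and do, take $\Lambda$ so
large that $|\nabla S_g|\le L$. For a vector field $W$, regard $\nabla W$ as
the endomorphism $w\mapsto\nabla_wW$ and set $\dv_gW=\tr(S_g\nabla W)$. Thus
\[
\dv_gW=\langle\nabla_{e^s_g}W,e^s_g\rangle\qquad\text{wherever }\sigma_g\ge2 .
\]

\begin{defn}
For a block $g$ and a real function $v\in L^2(\vol)$, let
\begin{equation}\label{e:N}
\cN_g(v)=\inf_W\Big(\|v-\dv_gW\|+\theta^2\|\nabla W\|+L\|W\|\Big),
\end{equation}
where $W$ ranges over the vector fields of Sobolev class $H^1$.
\end{defn}

Informally, $\cN_g(v)$ is small when $v$ oscillates rapidly in the direction
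that $g$ is about to contract. For instance, if $g$ is linear on a flat torus,
then $\cN_g(\cos(\xi\cdot y))$ is small when
$|\xi\cdot e^s_g|\gg\theta^2|\xi|+L$.

The choice $W=0$ shows that $\cN_g(v)\le\|v\|$. Moreover, $\cN_g$ controls
correlations:
\begin{equation}\label{e:test}
\Big|\int v\phi\,d\vol\Big|\le C\|\phi\|_{C^1}\,\cN_g(v).
\end{equation}
Indeed, $\int\dv(\phi S_gW)\,d\vol=0$, so
$|\int\phi\dv_gW\,d\vol|\le CL\|\phi\|_{C^1}\|W\|$, while $v-\dv_gW$
contributes at most $\|\phi\|\,\|v-\dv_gW\|$.

The key point is that $\cN$ hardly increases when we pass from one block to the
next. This statement is deterministic, so repetition of the word does not
affect it.

\begin{prop}\label{p:step}
If the constant $\Lambda$ is large enough, then for any blocks $g,g'$ and any
measurable $v$ with $|v|\le1$,
\[
\cN_{g'}(v\circ g^{-1})\le\cN_g(v)+2\theta+\big(\vol\cB(g,g')\big)^{1/2}.
\]
\end{prop}

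Fix such a $\Lambda$. The last proposition makes $\cN$ small to begin with.

\begin{prop}\label{p:start}
Let $v$ be a fixed measurable function such that $|v|\le1$ and
\begin{equation}\label{e:weak}
\Big|\int v\phi\,d\vol\Big|\le L^{-16}\|\phi\|_{C^1}
\qquad\text{for all }\phi\in C^1(M).
\end{equation}
Then for a random block $g$ we have $\EXP\,\cN_g(v)\le C\theta^{a/2}$.
\end{prop}

We will twice use a partition of unity at a small scale $r$. Let $Z_r$ be a
maximal $r/2$-separated subset of $M$. It has at most $Cr^{-2}$ points, and the
balls $B_r(z)$, $z\in Z_r$, overlap with multiplicity at most $C$. Take bump
functions supported in $B_r(z)$ and equal to one on $B_{r/2}(z)$, and divide
them by the square root of the sum of their squares. This gives smooth
functions $\zeta_z$ with
\begin{equation}\label{e:partition}
\operatorname{supp}\zeta_z\subset B_r(z),\qquad
\sum_{z\in Z_r}\zeta_z^2=1,\qquad|\nabla\zeta_z|\le C/r .
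\end{equation}

\section{Mixing argument}\label{s:mixing}
\begin{proof}[Proof of Theorem~\ref{t:mix}]
Extend $\omega$ periodically, so that $F^m=f^{mn}_\omega$. Let $n$ be large and
take
\[
k=\lfloor\delta n\rfloor,\qquad\delta=\min\{1/4,\ \eta/(32\Lambda)\}.
\]
We first show that, with $c=a\lambda\delta/2$,
\begin{equation}\label{e:mean}
\EXP|\Cor(f^T_\omega;\phi,\psi)|\le CTe^{-cn}\|\phi\|_{C^1}\|\psi\|_{C^1}
\qquad\text{for all }T\ge n\text{ and }\phi,\psi\in C^1(M).
\end{equation}

We may assume that $\int\psi\,d\vol=0$ and $\|\psi\|_{C^1}\le1$. Write
$T=t+Jk$ with integers $J\ge0$ and $n/2\le t<n/2+k$. For $0\le j\le J$ put
\[
v_j=\psi\circ(f^{t+jk}_\omega)^{-1},\qquad
g_j=f_{\omega_{t+(j+1)k}}\circ\dots\circ f_{\omega_{t+jk+1}} .
\]
Then $|v_j|\le1$ and $v_{j+1}=v_j\circ g_j^{-1}$.

On the event \eqref{e:iid} the function $v_0$ satisfies \eqref{e:weak}, because
$e^{-\eta t}\le e^{-\eta n/2}\le L^{-16}$. The complementary event has
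probability at most $L^{-16}\le\theta$, and there we use $\cN_{g_0}(v_0)\le1$.
Since $t+k\le n$, the block $g_0$ is independent of $\omega_1,\dots,\omega_t$.
Conditioning on these symbols and applying Proposition~\ref{p:start}, we get
\[
\EXP\,\cN_{g_0}(v_0)\le C\theta^{a/2}.
\]
Since $2k\le n$, any two adjacent blocks $g_j,g_{j+1}$ are independent random
blocks. Proposition~\ref{p:step}, estimate \eqref{e:bad} and the
Cauchy--Schwarz inequality now give
\[
\EXP\,\cN_{g_J}(v_J)\le\EXP\,\cN_{g_0}(v_0)
+\sum_{j<J}\Big(2\theta+\big(\EXP\vol\cB(g_j,g_{j+1})\big)^{1/2}\Big)
\le C(J+1)\theta^{a/2}\le CTe^{-cn}.
\]
As $\Cor(f^T_\omega;\phi,\psi)=\int v_J\phi\,d\vol$, inequality \eqref{e:mean}
follows from \eqref{e:test}.

It remains to find a single event that serves all observables and all times.
Let $\alpha=c\beta/20$, take the partition \eqref{e:partition} with
$r=e^{-2\alpha n/\beta}$, and define
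\[
Y(\omega)=\sum_{n\le T\le ne^{\alpha n}}\ \sum_{z,z'\in Z_r}
|\Cor(f^T_\omega;\zeta_z^2,\zeta_{z'}^2)|,
\qquad\Omega_n=\{Y\le e^{-2\alpha n}\}.
\]
By \eqref{e:mean}, $\EXP Y\le Cn^2e^{2\alpha n}r^{-6}e^{-cn}$. Since
$(5+12/\beta)\alpha<c$, Markov's inequality shows that for large $n$
\[
1-\PR(\Omega_n)\le Cn^2e^{(4+12/\beta)\alpha n-cn}\le e^{-\alpha n}.
\]
Suppose that $\|\phi\|_{C^\beta},\|\psi\|_{C^\beta}\le1$. The function
$\sum_z\phi(z)\zeta_z^2$ has coefficients of modulus at most one and is
uniformly within $r^\beta$ of $\phi$, and likewise for $\psi$. So for
$\omega\in\Omega_n$ and $n\le T\le ne^{\alpha n}$, bilinearity gives
\[
|\Cor(f^T_\omega;\phi,\psi)|\le4r^\beta+Y(\omega)\le5e^{-2\alpha n}
\le e^{-\alpha n}.
\]
The theorem is the case $T=mn$.
\end{proof}

\section{Proof of Proposition~\ref{p:blocks}}\label{s:blocks}
In this section all symbols are independent. For a unit vector $u\in T_xM$, the
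random variable $\ln|D_xf^{n_0}_\omega u|$ is bounded uniformly in $x$ and $u$.
By \eqref{e:expansion} and Taylor's formula,
\[
\EXP|D_xf^{n_0}_\omega u|^{-2a}\le1-2an_0\lambda_0+Ca^2
\qquad\text{for }0<a<1.
\]
Fix $a$, and then $\lambda>0$, so that the right side is at most
$e^{-5a\lambda n_0}$. Put $u_j=D_xf^j_\omega u$. Conditioning on successive
groups of $n_0$ symbols, we obtain
\begin{equation}\label{e:moment}
\EXP|u_j|^{-2a}\le Ce^{-5a\lambda j}\qquad\text{for all }j\ge0 .
\end{equation}

Now let $w\in T_xM$ be the given unit vector, take $u\perp w$, and write
$g=f^k_\omega$, $\sigma=\sigma_g(x)$. As $\sigma\ge|u_k|$, Markov's inequality
and \eqref{e:moment} show that $\sigma<2\theta^{-2}$ with probability at most
$C\theta^{-4a}\theta^{5a}=C\theta^a$.

To deal with the angle, decompose $D_xf^j_\omega w=b_ju_j+y_j$ with
$b_j\in\mathbb R$ and $y_j\perp u_j$. Then $b_0=0$, and $|y_j|=|u_j|^{-1}$
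because area is preserved. Applying the next map, we find
\[
|b_{j+1}-b_j|\le|Df_{\omega_{j+1}}y_j|\,/\,|u_{j+1}|\le C|u_j|^{-2}.
\]
Since $\sigma\le|u_k|+|D_xg\,w|$, it follows that
\[
\frac{\sigma}{|u_k|}\le1+|b_k|+|u_k|^{-2}\le C\sum_{j=0}^k|u_j|^{-2}.
\]
Taking $a$-th powers, which is subadditive, and using \eqref{e:moment}, we get
$\EXP(\sigma/|u_k|)^a\le C$.

Suppose that $\sigma\ge2\theta^{-2}$ but $|\langle e^s_g(x),w\rangle|<2\theta$.
Then the component of $u$ orthogonal to $e^s_g(x)$ is shorter than $2\theta$,
so $|u_k|\le2\theta\sigma+\sigma^{-1}\le3\theta\sigma$. By Markov's inequality
this also has probability at most $C\theta^a$. \qed

\section{Proof of Proposition~\ref{p:step}}\label{s:step}
Given an $H^1$ vector field $W$, we construct a field $W'$ that does almost as
well in \eqref{e:N} for $v\circ g^{-1}$ and $g'$ as $W$ does for $v$ and $g$.

\medskip\noindent\textbf{The new vector field.}
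For $x\in M$ write $A=D_xg$, $\sigma=\sigma_g(x)$ and
$\sigma'=\sigma_{g'}(g(x))$. Where $\sigma,\sigma'>1$, put $e^s=e^s_g(x)$ and
choose orthonormal bases $(e^s,e^u)$ of $T_xM$ and $(\hat e^s,\hat e^u)$ of
$T_{g(x)}M$ with $Ae^s=\sigma^{-1}\hat e^s$ and $Ae^u=\sigma\hat e^u$. Then
\begin{equation}\label{e:svd}
A^{-1}w=\sigma\langle w,\hat e^s\rangle e^s
+\sigma^{-1}\langle w,\hat e^u\rangle e^u .
\end{equation}
Let $e'=e^s_{g'}(g(x))$ and $\tau=\langle e',\hat e^s\rangle$. Define a cutoff
$\chi(x)\in[0,1]$ and a linear map $B(x)\colon T_xM\to T_{g(x)}M$ by
\[
\chi=\kappa(\theta^2\sigma)\,\kappa(\theta^2\sigma')\,\kappa(|\tau|/\theta),
\qquad
Bw=\frac{\chi}{\sigma\tau}\,\langle w,e^s\rangle\,e' .
\]
We set $\chi=0$ if $\sigma=1$ or $\sigma'=1$, and any expression with a factor
$\chi$ is understood to vanish where $\chi=0$. Note that $\chi=1$ outside
$\cB(g,g')$. On the support of $\chi$ we have $\sigma,\sigma'\ge\theta^{-2}>2$
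and $|\tau|\ge\theta$. In particular $|B|\le\theta$.

Reversing $e^s$ or $e'$ also changes the sign of $\tau$, so $B$ does not depend
on the choice of signs. By \eqref{e:crude} and the formula
$\hat e^s=\sigma Ae^s$, the field $B$ is $C^1$ on $M$, and
$|\nabla B|\,|A^{-1}|\le e^{Ck}$. This bound does not involve $\Lambda$, so we
may take $\Lambda$ large enough to make it at most $L/4$. Define the $H^1$
field $W'$ by
\[
W'(g(x))=B(x)W(x).
\]

\medskip\noindent\textbf{Its derivative.}
Below, $W'$ and its derivatives are evaluated at $g(x)$, and everything else at
$x$. For $w\in T_{g(x)}M$ the chain rule gives, almost everywhere,
\[
\nabla_wW'=B\,\nabla_{A^{-1}w}W+(\nabla_{A^{-1}w}B)W .
\]
Insert \eqref{e:svd} in the first term. In the $e^s$-component the factor
$\sigma$ cancels against the $1/\sigma$ in $B$. The $e^u$-component contributes
at most $|B|\sigma^{-1}|\nabla W||w|\le\theta^3|\nabla W||w|$. Hence
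\begin{equation}\label{e:key}
\nabla_wW'=\chi\,(\dv_gW)\,\frac{\langle w,\hat e^s\rangle}{\tau}\,e'+Rw,
\qquad|R|\le\theta^3|\nabla W|+\tfrac14L|W| .
\end{equation}
The fraction equals $1$ for $w=e'$, and on the support of $\chi$ its modulus is
at most $|w|/\theta$ for every $w$. Also $|\tr(S_{g'}R)|\le|R|$. Therefore
\[
|\dv_{g'}W'-\chi\dv_gW|\le|R|,\qquad
|\nabla W'|\le\theta^{-1}|\dv_gW|+|R| .
\]

\medskip\noindent\textbf{The three terms.}
We have $v-\chi\dv_gW=\chi(v-\dv_gW)+(1-\chi)v$ and
$\|\dv_gW\|\le1+\|v-\dv_gW\|$. As $g$ preserves area, the pointwise bounds
above yield
\begin{align*}
\|v\circ g^{-1}-\dv_{g'}W'\|
&\le\|v-\dv_gW\|+\big(\vol\cB(g,g')\big)^{1/2}+\|R\|,\\
\theta^2\|\nabla W'\|&\le\theta\|v-\dv_gW\|+\theta+\|R\|,\\
L\|W'\|&\le\tfrac12L\|W\| .
\end{align*}
By \eqref{e:key}, $2\|R\|\le\theta^2\|\nabla W\|+\frac12L\|W\|$. Adding the
three lines and taking the infimum over $W$, we arrive at
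\[
\cN_{g'}(v\circ g^{-1})\le(1+\theta)\,\cN_g(v)+\theta
+\big(\vol\cB(g,g')\big)^{1/2}.
\]
Since $\cN_g(v)\le\|v\|\le1$, the proposition follows. \qed

\section{Proof of Proposition~\ref{p:start}}\label{s:start}
We solve the equation $\dv_gW=v$ approximately by Fourier series, on squares so
small that $e^s_g$ is nearly constant on them.

Take the partition \eqref{e:partition} with $r=L^{-3}$. Around each $z\in Z_r$
fix normal coordinates $y\in\mathbb R^2\cong T_zM$, and let $\|\cdot\|_Q$ be
the norm of $L^2(Q,dy)$ on the square $Q=[-r,r]^2$. Put $v_z=\zeta_zv$, so that
$v=\sum_z\zeta_zv_z$. The charts are uniformly smooth and the balls $B_r(z)$
have bounded overlap. Thus, for any functions or tensor fields $U_z$ supported
in $B_r(z)$,
\begin{equation}\label{e:glue}
\Big\|\sum_zU_z\Big\|^2\le C\sum_z\|U_z\|_Q^2,
\qquad\text{while}\qquad\sum_z\|v_z\|_Q^2\le C\|v\|^2\le C .
\end{equation}
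Expand $v_z$ on $Q$:
\[
v_z(y)=\sum_{\xi\in(\pi/r)\mathbb Z^2}c_{z,\xi}\,e^{i\xi\cdot y}.
\]
Call $\xi$ \emph{low} if $|\xi|\le L^5$. Call any other frequency \emph{good}
or \emph{bad} according to whether or not $g$ is good for
$\xi/|\xi|\in T_zM$. Each class is symmetric under $\xi\mapsto-\xi$, so we
obtain a splitting $v_z=v_z^{\low}+v_z^{\bad}+v_z^{\good}$ into real functions.
Multiplying by $\zeta_z$ and summing over $z$ gives
$v=v^{\low}+v^{\bad}+v^{\good}$.

\medskip\noindent\textbf{Low frequencies.}
For a low $\xi$, the function $\zeta_ze^{-i\xi\cdot y}\,dy/d\vol$ has $C^1$
norm at most $CL^5$. Applying \eqref{e:weak} to its real and imaginary parts,
we get $|c_{z,\xi}|\le Cr^{-2}L^{-16}L^5=CL^{-5}$. There are at most
$C(rL^5)^2=CL^4$ low frequencies. Hence $|v_z^{\low}|\le C/L$ pointwise, and by
bounded overlap
\begin{equation}\label{e:low}
\|v^{\low}\|\le C/L\le C\theta .
\end{equation}

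\medskip\noindent\textbf{Bad frequencies.}
The coefficients $c_{z,\xi}$ do not depend on $g$, and by
Proposition~\ref{p:blocks} each frequency is bad with probability at most
$C\theta^a$. By Parseval's identity,
$\EXP\|v_z^{\bad}\|_Q^2\le C\theta^a\|v_z\|_Q^2$. So \eqref{e:glue} gives
\begin{equation}\label{e:badfreq}
\EXP\|v^{\bad}\|\le C\theta^{a/2}.
\end{equation}

\medskip\noindent\textbf{Good frequencies.}
We keep only those $z$ at which some frequency is good; for these,
$\sigma_g(z)\ge2$. Let $X_z$ be the vector field that is constant in the
coordinates $y$ and equals $e^s_g(z)$ at $z$. Define
\[
h_z(y)=\sum_{\xi\text{ good}}\frac{c_{z,\xi}}{i\,\xi\cdot X_z}\,e^{i\xi\cdot y},
\qquad W=\sum_z\zeta_zh_zX_z .
\]
The function $h_z$ is real and $dh_z(X_z)=v_z^{\good}$. A good frequency
satisfies $|\xi\cdot X_z|\ge\theta|\xi|\ge L^4$, so Parseval's identity gives
\[
\|dh_z\|_Q\le C\theta^{-1}\|v_z\|_Q,\qquad\|h_z\|_Q\le L^{-4}\|v_z\|_Q .
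\]
In particular $W\in H^1$, and
\[
\nabla_wW=\sum_z\zeta_z\,dh_z(w)\,X_z+Ew,\qquad
E=\sum_zh_z\nabla(\zeta_zX_z).
\]
Since $|\nabla(\zeta_zX_z)|\le CL^3$, estimate \eqref{e:glue} yields
\[
\|W\|\le CL^{-4},\qquad\|E\|\le CL^{-1},\qquad\|\nabla W\|\le C\theta^{-1}.
\]
Composing $\nabla W$ with $S_g$ and taking the trace, we find
\[
\dv_gW-v^{\good}=\sum_z\zeta_z\,dh_z(S_gX_z-X_z)+\tr(S_gE).
\]
The field $S_gX_z-X_z$ vanishes at $z$ and its derivative is bounded by $CL$,
so on $B_r(z)$ it is at most $CLr\le C\theta^2$. One more use of \eqref{e:glue}
shows that $\|\dv_gW-v^{\good}\|\le C\theta$.

Using this $W$ in \eqref{e:N}, we conclude that
\[
\cN_g(v)\le\|v^{\low}\|+\|v^{\bad}\|+C\theta .
\]
Together with \eqref{e:low} and \eqref{e:badfreq}, this proves the
proposition. \qed

\end{document}
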